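\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Rd}{\mathbb R^d}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\Hd}{\mathcal H}
\newcommand{\Hm}{\textup{(H$_m$)}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\proj}{pr}
\def\levy{L\'{e}vy}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newdefinition{definition}[equation]{Definition}
\newdefinition{remark}[equation]{Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{frontmatter}
\title{Semipolar Sets, Sums of \levy\ Processes and the Stability of Hunt's Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hunt's hypothesis (H) requires the semipolar sets of a Markov process to be polar. We determine how much the exponents $\psi_1,\dots,\psi_k$ of independent \levy\ processes may cancel if (H) is to pass to their sum. If $\sum|\psi_j|\le\kappa(1+|\sum\psi_j|)$, then a semipolar set of the sum which is essentially polar for every summand is essentially polar for the sum. Moreover, the almost everywhere form of (H) passes from the summands to the sum, even if none of them is sectorial. The proof applies the Besicovitch--Federer projection theorem to a random subset of $k$-dimensional time. The constant $\kappa$ cannot be replaced by an unbounded increasing function of $|\sum\psi_j|$, however slowly it grows, even for two subordinators with transition densities. We also prove a converse to the Kanda--Forst theorem: every \levy\ process which violates the sector condition can be paired with a subordinator satisfying (H) so that the pair fails (H).
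\end{abstract}
\end{frontmatter}

\section{Introduction}

A Markov process satisfies Hunt's hypothesis (H) if each of its semipolar sets is polar \cite{BG68}. For \levy\ processes, Getoor conjectured that only cases resembling uniform motion should fail to do so; see \cite[p.~70]{Ber96} and the survey \cite{HSsurvey}. The classical sufficient condition on the characteristic exponent $\psi$ is the \textbf{sector condition}
\begin{equation}\label{eq:sector}
|\im\psi|\le C(1+\re\psi)
\end{equation}
of Kanda \cite{Kan76} and Forst \cite{For75}. It implies (H) when there is a resolvent density \cite{Rao77}. In general it implies the almost everywhere form \Hm, in which semipolar sets are only required to be avoided from Lebesgue almost every starting point \cite{Sil77}. Weaker sufficient conditions were found in \cite{Rao88,HS16}.

Hu and Sun \cite[Question~7]{HSsurvey} asked whether (H) passes from two independent \levy\ processes to their sum. They proved that it does if one summand is compound Poisson, or if one summand is controlled by the other in a suitable sense \cite{HS18}. Sun has recently constructed a driftless subordinator which fails (H) \cite{Sun26a}, and he takes up further subordinators and independent sums in \cite{Sun26b}. An unconditional positive answer is thus no longer to be expected, and two problems remain. Which relation between the exponents makes (H) pass to the sum? And which processes can be paired with \emph{every} process satisfying (H) without destroying it?

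We show that the obstruction is cancellation between the exponents. Let $X^1,\dots,X^k$ be independent \levy\ processes in $\Rd$ which satisfy \Hm, and let $\psi=\sum\psi_j$ be the exponent of their sum. If the ratio $\sum|\psi_j|/(1+|\psi|)$ is bounded, then the sum satisfies \Hm. All summands may violate (\ref{eq:sector}), and none has to dominate the others. If the ratio may grow with $|\psi|$, at any prescribed rate, the conclusion is false. As to the second problem, we show that the sector condition is necessary as well as sufficient.

Section~\ref{sec:visit} expresses \Hm\ through a measure which counts visits, and collects the Fourier estimates we need. In section~\ref{sec:sums} each summand is given its own time parameter. A semipolar set of the sum then produces a random set of finite $(k-1)$-dimensional measure in $\R^k$, and the projections of this set yield the positive result (Theorem~\ref{th:sum}). Section~\ref{sec:cancel} proves that its hypothesis is sharp (Theorem~\ref{th:sharp}) and characterizes the sector condition (Theorem~\ref{th:sector}).

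\section{The visit measure of a \levy\ process}\label{sec:visit}

Let $Z$ be a \levy\ process in $\Rd$ with $\E e^{i\langle z,Z_t\rangle}=e^{-t\psi(z)}$. We write $\pr^x$ for the law of $x+Z$, $\pr^\mu=\int\pr^x\mu(dx)$, $|\mu|$ for the total mass of a measure $\mu$, and $m$ for Lebesgue measure. Under the $\sigma$-finite measure $\pr^m$ the process is stationary. The measure $U^\lambda=\int_0^\infty e^{-\lambda t}\pr(Z_t\in\cdot)\,dt$ has Fourier transform $1/(\lambda+\psi)$.

\paragraph{Exceptional sets}
For a nearly Borel set $B$ put $T_B=\inf\{t>0:Z_t\in B\}$. A point $x$ is \textbf{regular} for $B$ if $\pr^x(T_B=0)=1$. The set $B$ is \textbf{thin} if it has no regular point, \textbf{polar} if $\pr^x(T_B<\infty)=0$ for all $x$, and \textbf{essentially polar} if $\pr^m(T_B<\infty)=0$. Subsets of countable unions of thin sets are \textbf{semipolar}. Hypothesis \Hm\ says that semipolar sets are essentially polar. It follows from (H), and it is equivalent to (H) if $Z$ has a resolvent density, that is, if $U^1\ll m$ \cite{Haw79}.

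We use the following facts from \cite[ch.~I, II]{BG68}.
\begin{itemize}
\item On $\{T_B<\infty\}$, the point $Z_{T_B}$ a.s.\ lies in $B$ or is regular for $B$.
\item The function $x\mapsto\E^xe^{-T_B}$ is nearly Borel, and the points of $B$ which are not regular for $B$ form a semipolar set.
\item If $B$ is not essentially polar, it contains a compact set which is not essentially polar.
\end{itemize}
A nearly Borel set differs from a Borel subset by an essentially polar set, so the distinction between the two will not matter.

\begin{definition}
The \textbf{visit measure} of $Z$ is the Borel measure
$$N(B)=\E^m\,\#\{t\in(0,1]:Z_t\in B\}.$$
A non-zero finite measure $\mu$ is \textbf{admissible} if $\mu*U^1\le m$. For a finite measure $\mu$ we put
$$\Gamma(dz)=(2\pi)^{-d}|\hat\mu(z)|^2dz,\qquad e_\lambda(\mu)=\int\re\frac1{\lambda+\psi}\,d\Gamma .$$
\end{definition}

The $N$-null sets are the essentially polar ones. The function
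$$h_B(t)=\pr^m(Z_s\in B\text{ for some }s\in(0,t])$$
is non-decreasing and subadditive. Counting the dyadic intervals which contain a visit shows that $2^nh_B(2^{-n})\uparrow N(B)$. Hence
\begin{equation}\label{eq:intensity}
N(B)=\lim_{t\downarrow0}h_B(t)/t=\sup_{t>0}h_B(t)/t .
\end{equation}
The next two lemmas are versions of the energy inequalities of Hawkes \cite{Haw79} and of Kanda's description of semipolar sets by bounded capacities \cite{Kan78}. We include proofs to make clear that no densities are needed.

\begin{lemma}\label{lem:energy}
Let $K$ be compact and $\lambda\ge1$.
\begin{enumerate}[(i)]
\item $\E^me^{-T_K}<\infty$. If $N(K)>0$, then $K$ carries an admissible measure.
\item If $\mu$ is admissible, then $e_\lambda(\mu)\le|\mu|$.
\item If $\mu\ne0$ is carried by $K$ and $e_\lambda(\mu)<\infty$, then $|\mu|^2\le2N(K)e_\lambda(\mu)$.
\end{enumerate}
\begin{proof}
(i) The measure $\mu=\E^m[e^{-T_K};Z_{T_K}\in\cdot\,]$ is carried by $K$. By the strong Markov property,
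$$\mu*U^1(A)=\E^m\int_{T_K}^\infty e^{-t}\1_A(Z_t)\,dt\le m(A).$$
Taking for $A$ a bounded neighbourhood of $K$ shows that $\mu$ is finite. It is non-zero if $N(K)>0$.

(ii) Let $f$ be the convolution of $\mu$ with a smooth probability density supported in the ball of radius $\eps$. Then $f*U^\lambda\le1$, so Plancherel's theorem gives $e_\lambda(fm)=\int f\,(f*U^\lambda)\,dm\le|\mu|$. Let $\eps\downarrow0$ and use Fatou's lemma.

(iii) Let $\zeta$ be an independent exponential time of rate $\lambda$, and put $A=\int_0^\zeta f(Z_t)dt$ with $f$ as above. Then $\E^mA=|\mu|/\lambda$ and $\E^mA^2=2e_\lambda(fm)/\lambda\le2e_\lambda(\mu)/\lambda$. By the Cauchy--Schwarz inequality,
$$|\mu|^2\le2\lambda e_\lambda(\mu)\,\pr^m\big(\operatorname{dist}(Z_t,K)\le\eps\text{ for some }t\in[0,\zeta]\big).$$
The last factor is finite by (i). By quasi-left continuity it decreases, as $\eps\downarrow0$, to $\pr^m(Z_t\in K\text{ for some }t\in[0,\zeta])$. By stationarity and (\ref{eq:intensity}) this is at most $N(K)/\lambda$.
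\end{proof}
\end{lemma}

Since $Z$ and $-Z$ have the same energies $e_\lambda$, they have the same compact essentially polar sets.

\begin{lemma}\label{lem:semipolar}
A Borel set has $\sigma$-finite $N$-measure if and only if it is the union of a semipolar set and an essentially polar set. In particular, \Hm\ holds if and only if $N(K)\in\{0,\infty\}$ for every compact $K$.
\begin{proof}
A thin set is a countable union of bounded thin sets $B$ with $a:=\sup_{x\in B}\E^xe^{-T_B}<1$. The successive hitting times $T_1<T_2<\dots$ of such a set satisfy $Z_{T_i}\in B$ when finite. Hence $\E^me^{-T_i}\le a^{i-1}\E^me^{-T_1}$, which gives $T_i\to\infty$ and $N(B)\le e\sum_i\E^me^{-T_i}<\infty$.

Conversely, let $N(B)<\infty$. It suffices to show that the points of $B$ which are regular for $B$ form an essentially polar set. Otherwise this set contains a compact $K$ with $\pr^m(T_K<\infty)>0$. But $B$ is visited infinitely often immediately after $T_K$, which contradicts $N(B)<\infty$.
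\end{proof}
\end{lemma}

\paragraph{Spectral estimates}
An admissible measure on a set of finite visit measure has spectral mass of exact order $\lambda$ in the region $|\psi|\le\lambda$. The argument follows Rao's idea of letting $\lambda\to\infty$ in the energy \cite{Rao88}.

\begin{lemma}\label{lem:spectral}
Let $\mu$ be admissible and carried by a compact set $K$ with $N(K)<\infty$. There is $c>0$ such that
$$c\lambda\le\Gamma\{|\psi|\le\lambda\}\le4|\mu|\lambda$$
for all large $\lambda$. For each fixed $L\ge1$, $\Gamma\{|\psi|\le L\lambda,\ \re\psi\ge\lambda\}=o(\lambda)$.
\begin{proof}
Where $|\psi|\le\lambda$ we have $\re(\lambda+\psi)^{-1}\ge1/(4\lambda)$, so the upper bound follows from lemma~\ref{lem:energy}(ii). The last statement holds because the measure in question is at most
$$\frac{(1+L\lambda)^2}{\lambda}\int_{\{\re\psi\ge\lambda\}}\re\frac1{1+\psi}\,d\Gamma .$$
For the lower bound, lemma~\ref{lem:energy}(iii) gives $N(K)>0$ and
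$$\frac{|\mu|^2}{2N(K)}\le\int\frac{\re\psi}{|\lambda+\psi|^2}\,d\Gamma+\int\frac{\lambda}{|\lambda+\psi|^2}\,d\Gamma .$$
The first integrand is dominated by $\re(1+\psi)^{-1}$, so the first integral tends to $0$. Where $|\psi|>L\lambda$ we have $|L\lambda+\psi|\le2|\lambda+\psi|$, so there the second integrand is at most $(4/L)\re(L\lambda+\psi)^{-1}$. Therefore
$$\frac{|\mu|^2}{2N(K)}\le o(1)+\frac{4|\mu|}L+\frac{\Gamma\{|\psi|\le L\lambda\}}\lambda ,$$
and it remains to fix a large $L$.
\end{proof}
\end{lemma}

\begin{proposition}\label{prop:gap}
Suppose there are $C>0$ and $\lambda_n\to\infty$ such that, for every $n$ and $z$, either $|\psi(z)|\le C\lambda_n$ or $\re\psi(z)\ge\lambda_n$. Then $Z$ satisfies \Hm.
\begin{proof}
Otherwise lemmas \ref{lem:semipolar} and \ref{lem:energy} provide a measure $\mu$ as in lemma~\ref{lem:spectral}. For every $L\ge1$ we get
$$cL\lambda_n\le\Gamma\{|\psi|\le L\lambda_n\}\le4C|\mu|\lambda_n+o(\lambda_n),$$
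which is false for large $L$.
\end{proof}
\end{proposition}

\begin{remark}
Proposition~\ref{prop:gap} covers (\ref{eq:sector}). Hu and Sun \cite{HS16} first showed that control along a sparse sequence of scales is enough for (H).
\end{remark}

\section{Sums without Cancellation}\label{sec:sums}

Let $X^1,\dots,X^k$, $k\ge2$, be independent \levy\ processes in $\Rd$ with exponents $\psi_j$, resolvent measures $U_j^\lambda$ and visit measures $N_j$. We realize them on a product $(\Omega,\pr)$ of Skorohod spaces. The symbols $\psi$, $U^\lambda$, $N$ and the word ``admissible'' refer to $Z=X^1+\dots+X^k$. Throughout this section we assume that, for some $\kappa\ge1$,
\begin{equation}\label{eq:NC}
|\psi_1|+\dots+|\psi_k|\le\kappa\,(1+|\psi|).
\end{equation}
Put $V^\lambda=U_1^\lambda*\dots*U^\lambda_k$. Both propositions below rest on the following concentration property.

\begin{lemma}\label{lem:conc}
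Let $\mu$ be admissible and carried by a compact set $K$ with $N(K)<\infty$. There is $\delta>0$ such that, for all large $\lambda$, every finite measure $\nu$ with
$$\lambda^{k-1}\mu*V^\lambda\le\delta m+\nu$$
satisfies $|\nu|\ge\delta/\lambda$.
\begin{proof}
Since $\sum_j(\lambda+\psi_j)=k\lambda+\psi$, a comparison of Fourier transforms shows that $V^\lambda=U^{k\lambda}*\sum_jV^\lambda_j$, where $V_j^\lambda$ is the convolution of the $U_i^\lambda$ with $i\ne j$. Each $V_j^\lambda$ has mass $\lambda^{1-k}$, and $\mu*U^{k\lambda}\le m$. Hence $\lambda^{k-1}\mu*V^\lambda$ has a Borel density $g$ with $0\le g\le k$ everywhere and $\int g\,dm=|\mu|/\lambda$.

Where $|\psi|\le\lambda$, assumption (\ref{eq:NC}) gives $|\lambda+\psi_j|\le3\kappa\lambda$. By Plancherel's theorem and lemma~\ref{lem:spectral},
$$\int g^2dm=\int\frac{\lambda^{2k-2}}{\prod_j|\lambda+\psi_j|^2}\,d\Gamma\ge\frac{c'}\lambda,\qquad c'=c\,(3\kappa)^{-2k}.$$
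On the other hand, integrating $g$ against $gm\le\delta m+\nu$ gives $\int g^2dm\le\delta|\mu|/\lambda+k|\nu|$. Take $\delta=c'/(|\mu|+k)$.
\end{proof}
\end{lemma}

\paragraph{Running one summand}
We first find a subset which a given summand visits only finitely often in finite time.

\begin{proposition}\label{prop:finite}
Let $K$ be compact with $0<N(K)<\infty$, and fix $j$. Then $K$ contains a compact set $K'$ with $N(K')>0$ and $N_j(K')<\infty$.
\begin{proof}
In this proof $X=X^j$, and $\pr^x$ and hitting times refer to $X$. Let $\mu$ be an admissible measure on $K$ and let $\delta$ be as in lemma~\ref{lem:conc}. The measures $\sigma_n=\mu*U_j^n$, $n\in\mathbb N$, decrease with $n$. Comparing densities with respect to $\sigma_1+m$, we find decreasing Borel sets $G_n$ such that $\sigma_n\ge\delta m$ on $G_n$ and $\sigma_n\le\delta m$ off $G_n$. Convolve the inequality $\sigma_n\le\delta m+\sigma_n|_{G_n}$ with the probability measure $n^{k-1}V_j^n$. Lemma~\ref{lem:conc} then yields, for large $n$,
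\begin{equation}\label{eq:inG}
\pr^\mu(X_{\zeta_n}\in G_n)=n\sigma_n(G_n)\ge\delta,
\end{equation}
where $\zeta_n$ is an independent exponential time of rate $n$.

Let $S_n=\inf\{t:\int_0^t\1_{G_n}(X_s)ds>0\}$. These times increase with $n$. On every path, almost every $t$ with $X_t\in G_l$ satisfies $t\ge S_l$. Thus (\ref{eq:inG}) gives $\pr^\mu(S_l\le\zeta_n)\ge\delta$ for large $n\ge l$. Letting $n\to\infty$ and then $l\to\infty$, we obtain $\pr^\mu(S_l=0\text{ for all }l)\ge\delta$. By Blumenthal's zero-one law, the Borel set
$$F=\{y:\pr^y(S_l=0\text{ for all }l)=1\}$$
has $\mu(F)\ge\delta$. Choose a compact $K'\subset K\cap F$ with $\mu(K')>0$. The restriction of $\mu$ to $K'$ is admissible, so $N(K')>0$ by lemma~\ref{lem:energy}.

We claim that
\begin{equation}\label{eq:maximal}
\pr^m(S_n<1/n)\le\frac{e|\mu|}{\delta n}.
\end{equation}
Let $u$ be a density of the absolutely continuous part of $\sigma_n$, chosen so that $u\ge\delta$ on $G_n$. The convolution of $e^{-ns}\sigma_n$ with the law of $X_s$ is at most $\sigma_n$. Hence, for each $s$, we have $e^{-ns}\E u(x-X_s)\le u(x)$ for almost every $x$. So, for almost every $x$, the process $e^{-ns}u(x-X_s)$ is a supermartingale along any given finite set of times. For a finite set $J\subset[0,1/n]$, time reversal at $1/n$ and the maximal inequality give
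\begin{align*}
\pr^m(X_t\in G_n\text{ for some }t\in J)
&=\int\pr(x-X_{1/n-t}\in G_n\text{ for some }t\in J)\,dx\\
&\le\frac e\delta\int u\,dm\le\frac{e|\mu|}{\delta n}.
\end{align*}
The bound extends to countable $J$. Let $J$ be an independent infinite sample from the uniform law on $[0,1/n]$. On $\{S_n<1/n\}$ it a.s.\ contains a time at which $X\in G_n$. This proves (\ref{eq:maximal}).

Since $K'\subset F$, the strong Markov property gives $S_n\le T_{K'}$ a.s. Now (\ref{eq:maximal}) and (\ref{eq:intensity}), with $t=1/(2n)$, show that $N_j(K')\le2e|\mu|/\delta$.
\end{proof}
\end{proposition}

\paragraph{Running the summands separately}
We need two facts about a Borel set $E\subset\R^k$ with finite Hausdorff measure $\Hd^{k-1}(E)$. Write $\proj_\theta$ for the orthogonal projection onto $\theta^\perp$.
\begin{itemize}
\item If the projections of $E$ onto all $k$ coordinate hyperplanes are $\Hd^{k-1}$-null, then $E$ is purely $(k-1)$-unrectifiable. Indeed, a $C^1$ hypersurface is locally a Lipschitz graph over one of these hyperplanes.
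\item If $E$ is purely $(k-1)$-unrectifiable, then $\Hd^{k-1}(\proj_\theta E)=0$ for almost every $\theta$. This is the Besicovitch--Federer projection theorem \cite[th.~18.1]{Mat95}.
\end{itemize}
The second moment computation in step~1 below is a standard one for additive \levy\ processes; compare \cite{KX09}.

\begin{proposition}\label{prop:positive}
Let $K$ be compact with $0<N(K)<\infty$. Then $N_j(K)>0$ for some $j$.
\begin{proof}
Suppose that $N_j(K)=0$ for all $j$. Then $m(K)=0$, and $K$ is essentially polar for every $-X^j$. Let $\mu$ be an admissible measure on $K$. Put $I=[0,1)^k$, $Q=m\otimes\pr$, and
$$W_t=X^1_{t_1}+\dots+X^k_{t_k},\qquad H(x,\omega)=\{t\in I:x-W_t(\omega)\in K\}.$$
Let $\Lambda$ be the image of $\mu\otimes\pr\otimes dt$ under the map $(y,\omega,t)\mapsto(y+W_t(\omega),\omega,t)$ of $\Rd\times\Omega\times I$. It is a finite measure carried by $\{t\in H(x,\omega)\}$.

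\emph{Step 1: a measure on $H$ with absolutely continuous projections.}
Let $\Theta$ be the cube of all $\theta\in\R^k$ with $\max_j|\theta_j-1|\le1/(8\kappa)$, and put $\psi_\theta=\sum\theta_j\psi_j$. For $\theta\in\Theta$ we have $\re\psi_\theta\le2\re\psi$, and (\ref{eq:NC}) gives $|\psi_\theta-\psi|\le|1+\psi|/4$. Hence
$$\re\frac1{1+\psi_\theta}\le4\re\frac1{1+\psi}.$$
For $b\in[0,1]^k$, the process $s\mapsto W_{b+s\theta}-W_b$ is a \levy\ process with exponent $\psi_\theta$. The random measure $\gamma=\int_0^\infty e^{-s}\mu(\,\cdot-W_{b+s\theta})\,ds$ therefore satisfies
$$\E|\hat\gamma(z)|^2=|\hat\mu(z)|^2\re\frac1{1+\psi_\theta(z)}.$$
This is integrable in $z$, so $\gamma$ a.s.\ has a square integrable density. Consequently, for each line $\ell$ of direction $\theta$, the measure $\int_{\ell\cap I}\mu(\,\cdot-W_t)\,\Hd^1(dt)$ is a.s.\ absolutely continuous.

By Fubini's theorem, the image of $\Lambda$ under $(x,\omega,t)\mapsto(x,\omega,\proj_\theta t)$ is absolutely continuous with respect to $Q\otimes\Hd^{k-1}|_{\theta^\perp}$. In particular we may disintegrate
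$$\Lambda(dx,d\omega,dt)=Q(dx,d\omega)\,M(x,\omega;dt),$$
where $M$ is a finite measure which is $Q$-a.e.\ carried by $H$. For each $\theta\in\Theta$, the image $\proj_\theta M$ is $Q$-a.e.\ absolutely continuous. Absolute continuity is a Borel property of a finite measure, so another use of Fubini's theorem shows that, $Q$-a.e.,
\begin{equation}\label{eq:ac}
\proj_\theta M\ll\Hd^{k-1}\quad\text{for almost every }\theta\in\Theta .
\end{equation}

\emph{Step 2: $M$ charges a set of finite $\Hd^{k-1}$-measure.}
Let $\eps=2^{-k}\delta$ with $\delta$ as in lemma~\ref{lem:conc}, and let $r=2^{-n}=1/\lambda$. For a dyadic cube $D\subset I$ of side $r$, the function $x\mapsto M(x,\omega;D)$ is a.s.\ the density of $\int_D\mu(\,\cdot-W_t)dt$. Since increments are stationary and $m$ is translation invariant, the number
$$\beta=\int M(D)\,\1\{M(D)>\eps r^{k-1}\}\,dQ$$
does not depend on $D$. Taking $D=[0,r)^k$ gives
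$$\E\int_{[0,r)^k}\mu(\,\cdot-W_t)\,dt\le\eps r^{k-1}m+\nu_0,\qquad|\nu_0|=\beta .$$
Now split the integral
$$\mu*V^\lambda=\E\int_{[0,\infty)^k}e^{-\lambda(t_1+\dots+t_k)}\mu(\,\cdot-W_t)\,dt$$
over the cubes $ri+[0,r)^k$, $i\in\{0,1,\dots\}^k$. The law of $W_{ri+t}$ is the convolution of the laws of $W_{ri}$ and $W_t$, and $\sum_ie^{-(i_1+\dots+i_k)}\le2^k$. We obtain
$$\lambda^{k-1}\mu*V^\lambda\le\delta m+\nu,\qquad|\nu|\le2^k\lambda^{k-1}\beta .$$
Lemma~\ref{lem:conc} gives $\beta\ge\eps r^k$ for large $n$. Write $D_n(t)$ for the dyadic cube of side $2^{-n}$ containing $t$. Summing over the $r^{-k}$ cubes, we find
$$\Lambda\big\{M(D_n(t))>\eps2^{-n(k-1)}\big\}\ge\eps\quad\text{for all large }n .$$
Since $\Lambda$ is finite, the Borel set
$$E(x,\omega)=\{t\in H:M(D_n(t))>\eps2^{-n(k-1)}\text{ for infinitely many }n\}$$
satisfies $\int M(E)\,dQ\ge\eps$. For each $n_0$, it is covered by the maximal dyadic cubes $D$ of side at most $2^{-n_0}$ with $M(D)>\eps\,\mathrm{side}(D)^{k-1}$. These cubes are disjoint, so $\sum\mathrm{side}(D)^{k-1}\le M(I)/\eps$. Hence $\Hd^{k-1}(E)<\infty$.

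\emph{Step 3: projections of $E$.}
Fix $j$ and the coordinates $t_i$, $i\ne j$. Under $Q$, the point $x-\sum_{i\ne j}X^i_{t_i}$ has distribution $m$ and is independent of $X^j$. Since $K$ is essentially polar for $-X^j$ and $m(K)=0$, the corresponding line parallel to the $j$-th axis misses $H$, $Q$-a.e. Projections of Borel sets are universally measurable, so Fubini's theorem applies. It shows that, $Q$-a.e., all $k$ coordinate projections of $H$ are null.

Choose $(x,\omega)$ with this property, with (\ref{eq:ac}), and with $M(E)>0$. Then $E$ is purely unrectifiable, so $\Hd^{k-1}(\proj_\theta E)=0$ for almost every $\theta$. But $\proj_\theta M$ gives mass at least $M(E)>0$ to $\proj_\theta E$. This contradicts (\ref{eq:ac}).
\end{proof}
\end{proposition}

The two propositions combine to give the first main result.

\begin{theorem}\label{th:sum}
Let $X^1,\dots,X^k$ be independent \levy\ processes in $\Rd$ whose exponents satisfy (\ref{eq:NC}). Let $Z$ be their sum, and let $B$ be a Borel set which is semipolar for $Z$.
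\begin{enumerate}[(i)]
\item After the removal of a set which is essentially polar for $Z$, the set $B$ has $\sigma$-finite visit measure for every $X^j$.
\item If $B$ is essentially polar for every $X^j$, then it is essentially polar for $Z$.
\item If every $X^j$ satisfies \Hm, then so does $Z$. If in addition $Z$ has a resolvent density, then $Z$ satisfies \textup{(H)}.
\end{enumerate}
\begin{proof}
Call a compact set $K$ \emph{good} if $0<N(K)<\infty$ and $N_j(K)<\infty$ for all $j$. A Borel set of finite positive $N$-measure contains a compact set of positive $N$-measure. By $k$ applications of proposition~\ref{prop:finite}, it contains a good set.

For (i) and (ii), lemma~\ref{lem:semipolar} allows us to assume $N(B)<\infty$. A maximal disjoint family of good subsets of $B$ is countable and covers $B$ up to an $N$-null set, which proves (i). If $N(B)>0$, then proposition~\ref{prop:positive}, applied to a good subset, gives $N_j(B)>0$ for some $j$. This proves (ii).

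If $Z$ fails \Hm, there is a good set $K$. By proposition~\ref{prop:positive}, $0<N_j(K)<\infty$ for some $j$. Then $X^j$ fails \Hm\ by lemma~\ref{lem:semipolar}, which proves (iii).
\end{proof}
\end{theorem}

\begin{remark}
For $k=2$, condition (\ref{eq:NC}) holds if $\im\psi_1\cdot\im\psi_2\ge0$, however large the imaginary parts are. It also holds if $|\im\psi_2|\le C(1+\re\psi)$. The latter inequality is one of the hypotheses of Hu and Sun \cite[th.~4.1]{HS18}. They do not assume (H) for $X^2$. Instead they require resolvent densities, and that every measure of finite energy for $Z$ has finite energy for $X^1$. Theorem~\ref{th:sum} needs no such comparison of energies.
\end{remark}

\begin{remark}
Part (ii) is special to semipolar sets. Planar Brownian motion is the sum of its two coordinate motions, and (\ref{eq:NC}) holds. The Cartesian square of the middle-third Cantor set is essentially polar for both summands, but not for the sum.
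\end{remark}

\section{Sums with Cancellation}\label{sec:cancel}

\paragraph{Characters as clocks}
If $\re\psi(z)$ is much smaller than $|\im\psi(z)|$, then $e^{i\langle z,Z_t\rangle}$ turns almost uniformly and so measures time. Reading the time from the position is the mechanism of Fitzsimmons' infinite-dimensional counterexample \cite{Fit14}, and characters are used for this purpose in \cite[sec.~1.1]{Sun26b}. We need a version in which the clock may change from one time scale to the next. With $\inf\emptyset=\infty$, put
$$\eta_l=\inf\big\{2^{-l}(1+\re\psi(z)):\ 2^l\le|\im\psi(z)|\le2^{l+2}\big\}.$$

\begin{lemma}\label{lem:clocks}
If $\sum_{l\ge l_0}\eta_l^{1/6}<\infty$ for some $l_0$, then $Z$ fails \Hm.
\begin{proof}
Take $l_1$ large and put $l_{i+1}=l_i+\lceil\frac14\log_2(1/\eta_{l_i})\rceil$. Since $\psi(-z)=\overline{\psi(z)}$, there are $z_i\in\Rd$ and $p_i>0$ with
$$-\im\psi(z_i)=2\pi/p_i\in[2^{l_i},2^{l_i+2}],\qquad\gamma_i:=p_i\re\psi(z_i)\le4\pi\eta_{l_i}.$$
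The ratio $q_i=p_{i+1}/p_i$ lies between $\eta_{l_i}^{1/4}/8$ and $4\eta_{l_i}^{1/4}$. So, if $l_1$ is large enough, the numbers
$$\eps_i=q_i+q_{i+1}+(\gamma_i/q_i^2)^{1/3}$$
satisfy $\sum\eps_i\le1/16$.

Define $\chi_i(x)=\langle z_i,x\rangle/2\pi\in\R/\mathbb Z$, and write $\|\cdot\|$ for the distance to $0$ in $\R/\mathbb Z$. We say that clock $i$ is \emph{accurate after time $s$} if
$$\|\chi_i(Z_{s+t}-Z_s)-t/p_i\|\le\eps_iq_i\quad\text{for all }t\le2p_i .$$
The martingale $D_t=\exp(\mathrm i\langle z_i,Z_t\rangle+t\psi(z_i))$ has $|D_t|\ge1$ and argument $2\pi(\chi_i(Z_t)-t/p_i)$. Hence $|D_t-1|\ge4\|\chi_i(Z_t)-t/p_i\|$. Moreover $\E|D_{2p_i}-1|^2=e^{4\gamma_i}-1\le8\gamma_i$. By Doob's inequality and the strong Markov property, clock $i$ fails to be accurate after a given finite stopping time with probability at most $\gamma_i/(\eps_iq_i)^2\le\eps_i$.

For $\alpha=(\alpha_i)\in(\R/\mathbb Z)^{\mathbb N}$, consider the closed set
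$$K_\alpha=\{x:\chi_i(x)\in\alpha_i+[0,(1-3\eps_i)q_i]\text{ for all }i\}.$$

\emph{Every $K_\alpha$ is thin.} Only starting points $x\in K_\alpha$ need attention. By the Borel--Cantelli lemma there is a.s.\ an $i_0$ such that all clocks $i\ge i_0$ are accurate after time $0$. Suppose that $x+Z_t\in K_\alpha$ and $t\le p_i-p_{i+1}$ for some $i\ge i_0$. Then $\|t/p_i\|\le(1-2\eps_i)q_i$ and $t/p_i\le1-q_i$, which forces
$$t\le(1-2\eps_i)p_{i+1}\le p_{i+1}-p_{i+2}.$$
By induction $t=0$. Hence $T_{K_\alpha}\ge p_{i_0}-p_{i_0+1}>0$.

\emph{Some $K_\alpha$ is not essentially polar.} Let the $\alpha_i$ be uniform, independent of each other and of $Z$, and start $Z$ at any point. Put $s_0=0$ and $s_i=s_{i-1}+u_ip_i$, where $u_i\in[0,1)$ is determined by
$$\chi_i(Z_{s_{i-1}})+u_i=\alpha_i+\eps_iq_i\pmod1 .$$
Each $u_i$ is uniform, and for fixed $\alpha$ the $s_i$ are stopping times. With probability at least $1-8\sum\eps_i\ge1/2$, the following holds for all $i$: clock $i$ is accurate after $s_{i-1}$, and $u_{i+1}\le1-7\eps_i$. On this event the limit $s=\lim s_i$, which is a.s.\ positive, satisfies $s-s_{i-1}\le2p_i$ and
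$$0\le s-s_i\le u_{i+1}p_{i+1}+2p_{i+2}\le(1-5\eps_i)p_{i+1}.$$
Moreover $\chi_i(Z_s)$ is within $\eps_iq_i$ of $\alpha_i+\eps_iq_i+(s-s_i)/p_i$. Thus $Z_s\in K_\alpha$. Integrating over starting points in the unit cube and using Fubini's theorem, we find an $\alpha$ with $\pr^m(T_{K_\alpha}<\infty)>0$.
\end{proof}
\end{lemma}

\paragraph{Lacunary subordinators}
Both constructions below use positive numbers $\rho_n$, $d_n$, $w_n$, $n\ge1$, with
$$\rho_1\ge1,\qquad\rho_{n+1}\ge2\rho_n,\qquad d_{n+1}\le d_n/2,\qquad w_n\le a_n:=d_n/\rho_n .$$
Let $\xi_n$ be uniform on $[a_n-w_n,a_n]$, and put
$$\varphi_n(z)=\rho_n\E(1-e^{\mathrm iz\xi_n}),\qquad\varphi=\sum_n\varphi_n .$$
The sum of the $\varphi_n$ over any infinite set of indices is the exponent of a driftless subordinator. Its \levy\ measure is infinite and absolutely continuous, so it has transition densities \cite[th.~27.7]{Sat99}. For $z>0$ we have
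\begin{gather}
\sum_{i\le n}|\varphi_i|\le4\rho_n,\qquad\sum_{i\ge n}|\varphi_i|\le2zd_n,\qquad\sum_{i\ge n}\re\varphi_i\le\frac{(zd_n)^2}{\rho_n},\label{eq:upper}\\
-\sum_{i\ge n}\im\varphi_i\ge\frac{zd_n}4\quad\text{if }za_n\le1,\label{eq:drift}\\
\re\varphi_n\ge\frac{|\varphi_n|^2}{2\rho_n},\qquad\text{and}\qquad\re\varphi_n\ge\frac{\rho_n}2\quad\text{if }zw_n\ge4.\label{eq:lower}
\end{gather}
Here (\ref{eq:upper}) comes from $|1-e^{\mathrm ix}|\le\min(2,|x|)$ and $1-\cos x\le x^2/2$. For (\ref{eq:drift}) use $\sin x\ge x/2$ on $[0,1]$ and $\E\xi_n\ge a_n/2$. For (\ref{eq:lower}) use Jensen's inequality and $|\E e^{\mathrm iz\xi_n}|\le2/(zw_n)$.

The exponent $\varphi$ supplies clocks at all scales except those near the rates $\rho_n$. One further frequency for each $n$ closes these gaps.

\begin{lemma}\label{lem:fill}
Let $Z$ be a \levy\ process whose exponent $\psi$ takes every value taken by $\varphi$. Suppose there are $c,C>0$ and, for all large $n$, points $z_n$ such that $v_n=|\im\psi(z_n)|$ satisfies
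$$c\,2^{-n}\rho_n\le v_n\le2^{-n}\rho_n,\qquad1+\re\psi(z_n)\le C\,8^{-n}v_n .$$
Then $Z$ fails \Hm.
\begin{proof}
We check the hypothesis of lemma~\ref{lem:clocks}. Every large $l$ falls under one of the following two cases, with $n$ large.

Suppose first that $2^{n-1}\rho_{n-1}<2^l<2^{-n}\rho_n$. At $z=2^{l+3}/d_n$ we have $za_n\le1$, so (\ref{eq:upper}) and (\ref{eq:drift}) give $-\im\varphi(z)\ge2^{l+1}-4\rho_{n-1}\ge2^l$. By continuity, $-\im\varphi=2^l$ somewhere in $(0,2^{l+3}/d_n]$. Then (\ref{eq:upper}) yields
$$\eta_l\le5\rho_{n-1}2^{-l}+64\cdot2^l/\rho_n .$$
The sum of $\eta_l^{1/6}$ over these $l$ is $O(2^{-n/6})$.

Suppose now that $2^{-n}\rho_n\le2^l\le2^n\rho_n$. For a positive integer $j$,
$$|e^{\mathrm ijx}-1-j(e^{\mathrm ix}-1)|=\Big|\sum_{r=0}^{j-1}(e^{\mathrm irx}-1)(e^{\mathrm ix}-1)\Big|\le j(j-1)(1-\cos x).$$
By the \levy--Khintchine formula, $|\psi(jz)-j\psi(z)|\le j(j-1)\re\psi(z)$. Take $j=\lceil2^{l+1}/v_n\rceil$. Then $2\cdot2^l\le jv_n\le3\cdot2^l$ and $j\le3\cdot4^n/c$, so
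$$j^2(1+\re\psi(z_n))\le(9C/c)\,2^{-n}2^l .$$
For large $n$ it follows that $2^l\le|\im\psi(jz_n)|\le2^{l+2}$ and $\eta_l\le(9C/c)2^{-n}$. There are at most $2n+1$ such $l$, so they contribute $O(n2^{-n/6})$.
\end{proof}
\end{lemma}

We can now show that no growth of $\kappa$ is permitted in (\ref{eq:NC}).

\begin{theorem}\label{th:sharp}
Let $f:[0,\infty)\to[0,\infty)$ be non-decreasing and unbounded. There are independent driftless subordinators $X^1,X^2$ with transition densities, both satisfying \textup{(H)}, such that
$$|\psi_1|+|\psi_2|\le\big(24+f(|\psi|)\big)\,|\psi|,\qquad\psi=\psi_1+\psi_2,$$
and such that $X^1+X^2$ fails \Hm, and hence \textup{(H)}.
\begin{proof}
Put $d_1=1$ and $d_{n+1}=2^{-n-4}d_n$. Choose $\rho_n\ge1$ so large that
$$\rho_{n+1}\ge2^{4n+10}\rho_n,\qquad f(2^{-2n-17}\rho_n)\ge2^{n+15},$$
and put $w_n=d_{n+2}/\rho_n=2^{-2n-9}a_n$. Let $\psi_1$ and $\psi_2$ be the sums of the $\varphi_n$ over odd and even $n$, so that $\psi=\varphi$. By conjugation it suffices to consider $z>0$.

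\emph{The summands satisfy \textup{(H)}.} Let $n$ be odd. If $zw_n\ge4$, then $\re\psi_1\ge\rho_n/2$ by (\ref{eq:lower}). If $zw_n<4$, then $|\psi_1|\le4\rho_n+2zd_{n+2}\le12\rho_n$ by (\ref{eq:upper}), because $\varphi_{n+1}$ is absent from $\psi_1$. Proposition~\ref{prop:gap} gives \Hm, and (H) follows since there are densities. The same argument with even $n$ applies to $\psi_2$.

\emph{The sum fails \Hm.} Take $z_n=2\pi/a_n$. Then $e^{\mathrm iz_n\xi_n}=e^{\mathrm iz_n(\xi_n-a_n)}$ and $z_nw_n=O(4^{-n})$, so
$$|\varphi_n(z_n)|=O(4^{-n}\rho_n),\qquad\re\varphi_n(z_n)=O(16^{-n}\rho_n).$$
The terms with $i<n$ have total modulus at most $4\rho_{n-1}=O(16^{-n}\rho_n)$. For the terms with $i>n$, note that $z_na_{n+1}\le1$ and $z_nd_{n+1}=(\pi/8)2^{-n}\rho_n$. By (\ref{eq:upper}) and (\ref{eq:drift}), their sum has real part $O(16^{-n}\rho_n)$. Its imaginary part has modulus between $(\pi/32)2^{-n}\rho_n$ and $(\pi/4)2^{-n}\rho_n$. Thus lemma~\ref{lem:fill} applies, with $c=1/20$.

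\emph{The cancellation is small.} Let $\Sigma=\sum_i|\varphi_i(z)|$, which is at least $|\psi_1|+|\psi_2|$. If $za_1\le1$, then $\Sigma\le2zd_1\le8|\psi|$. Otherwise let $n$ be the largest index with $za_n>1$, and put $F=zd_{n+1}>2^{-n-4}\rho_n$. By (\ref{eq:upper}) and (\ref{eq:drift}),
$$\sum_{i<n}|\varphi_i|\le\frac F{16},\qquad\sum_{i>n}|\varphi_i|\le2F,\qquad\Big|\sum_{i>n}\varphi_i\Big|\ge\frac F4 .$$
If $|\varphi_n|\le F/16$, then $|\psi|\ge F/8$ and $\Sigma\le3F\le24|\psi|$. If $|\varphi_n|>F/16$, then $\Sigma\le34|\varphi_n|$, and (\ref{eq:lower}) gives
$$|\psi|\ge\re\varphi_n\ge2^{-n-9}|\varphi_n|\ge2^{-2n-17}\rho_n .$$
In this case $\Sigma\le2^{n+15}|\psi|\le f(|\psi|)\,|\psi|$.
\end{proof}
\end{theorem}

\begin{remark}
Decompositions of subordinators into two parts which satisfy (H) go back to Hu and Sun \cite[sec.~4]{HS16}. We claim no priority for the mere existence of two processes satisfying (H) whose sum does not; compare \cite{Sun26b}. The point of theorem~\ref{th:sharp} is the bound on the exponents, which matches theorem~\ref{th:sum}.
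\end{remark}

\paragraph{Pairs}
The pair $(X,Y)$ of two independent \levy\ processes is the sum of $(X,0)$ and $(0,Y)$. Here the two frequencies can be chosen separately, so any failure of (\ref{eq:sector}) for $Y$ can be used to close the gaps of a suitable $X$.

\begin{theorem}\label{th:sector}
For a \levy\ process $Y$ in $\Rd$, the following are equivalent.
\begin{enumerate}[(a)]
\item $Y$ satisfies the sector condition (\ref{eq:sector}).
\item $(X,Y)$ satisfies \Hm\ for every independent \levy\ process $X$, in any dimension, which satisfies \Hm.
\item $(X,Y)$ satisfies \Hm\ for every independent driftless subordinator $X$ which has transition densities and satisfies \textup{(H)}.
\end{enumerate}
\begin{proof}
Assume (a), and let $X$ satisfy \Hm. The visit measure of $(X,0)$ gives a compact set $K$ the mass $\int N_X(K_y)\,dy$, where $K_y=\{x:(x,y)\in K\}$ and $N_X$ is the visit measure of $X$. The integrand takes only the values $0$ and $\infty$, so the same is true of the integral. By lemma~\ref{lem:semipolar}, $(X,0)$ satisfies \Hm. So does $(0,Y)$, by proposition~\ref{prop:gap}. The exponent of the pair is $\psi(z,y)=\psi_X(z)+\psi_Y(y)$. By (a), $|\psi_Y|\le(C+1)(1+\re\psi)$, and $|\psi_X|\le|\psi|+|\psi_Y|$. Hence (\ref{eq:NC}) holds, and theorem~\ref{th:sum} gives (b). Clearly (b) implies (c).

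Suppose that (a) fails. Then there are $y_n\in\Rd$ such that $v_n=|\im\psi_Y(y_n)|$ increases with $n$ and
$$v_n\ge8^n(1+\re\psi_Y(y_n)).$$
Let $X$ be the subordinator with exponent $\varphi$ for the parameters
$$\rho_n=2^nv_n,\qquad d_n=2^{-n},\qquad w_n=a_n .$$
If $|z|a_n\ge4$, then $\re\varphi\ge\rho_n/2$. If $|z|a_n<4$, then $|\varphi|\le4\rho_n+2|z|d_{n+1}\le8\rho_n$. By proposition~\ref{prop:gap}, and since $X$ has transition densities, $X$ satisfies (H). On the other hand, the exponent $\psi(z,y)=\varphi(z)+\psi_Y(y)$ of $(X,Y)$ takes every value of $\varphi$, and the points $(0,y_n)$ meet the conditions of lemma~\ref{lem:fill} with $c=C=1$. So $(X,Y)$ fails \Hm, and (c) is false.
\end{proof}
\end{theorem}

\begin{remark}
The sector condition is not necessary for $Y$ itself to satisfy (H) \cite{Rao88,HS16}. Theorem~\ref{th:sector} shows that each process covered by these extensions of the Kanda--Forst theorem, but not by (\ref{eq:sector}), loses (H) when it is paired with a suitable subordinator which satisfies (H).
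\end{remark}

Condition (\ref{eq:NC}) is sharp as a uniform bound, but an individual sum may satisfy \Hm\ without it. For example, the difference of two independent copies of any \levy\ process is symmetric. We have not obtained a necessary and sufficient condition for a given pair of exponents.

\end{document}
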